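\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\infty}
\newcommand{\uihpt}{\textsc{uihpt}}

\begin{document}
\title[Dependent percolation in random triangulations]
{On dependent site percolation in random triangulations of the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider site percolation on the uniform infinite half-planar
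triangulation in which the probability that a vertex is white is an
arbitrary function, bounded away from $0$ and $1$, of a ball of fixed
radius around it and of i.i.d.\ marks on that ball. We prove that either
exactly one colour percolates, or neither does and the crossing
probabilities converge to Angel's version of Cardy's formula. In a
continuous monotone family, the second alternative holds at the threshold.
No exact solvability, symmetry, positive association or weakness of the
dependence is assumed. The proof runs the peeling process with an evolving
boundary condition, following Bj\"ornberg and Stef\'ansson, and shows that
this boundary condition can be discarded at stopping times.
\end{abstract}
\maketitle

\section{Introduction}

Bernoulli percolation on random planar maps is by now well understood,
largely thanks to Angel's peeling process~\cite{An03}. Thresholds are known
for many classes of maps~\cite{AC,BC,MN,Ri}, and in some cases there is a
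full scaling limit~\cite{GM,HS}. For site percolation on the uniform
infinite half-planar triangulation (\uihpt), Angel~\cite{An05} showed that
critical crossing probabilities converge to an explicit function, the
analogue of Cardy's formula. Richier~\cite{Ri}, motivated by the conjectured
universality of that formula, found the same limit for Bernoulli site, bond
and face percolation on triangulations and quadrangulations.

These proofs of the crossing formula use an exact solution. The cluster is
explored so that the boundary of the unexplored region always looks the
same. Its white part then has a length which is a random walk, and the
model is critical when the walk is centred. This structure is lost as soon
as the colour of a vertex depends on its surroundings, even if only through
its degree. Universality predicts that such a change moves the critical
point and leaves the crossing formula intact. This paper proves the
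prediction for all uniformly elliptic rules of finite range on the \uihpt.
To our knowledge neither the crossing formula nor the absence of percolation
at the threshold was known for such models.

Our starting point is the idea of Bj\"ornberg and Stef\'ansson~\cite{BS},
introduced for Bernoulli site percolation on quadrangulations. They keep the
vertices whose role is undecided in a \emph{mixed boundary} which evolves
during the peeling. They read off the phase from a drift, and they estimate
the drift by means of chains which forget part of the mixed boundary. We do
the same, with a mixed boundary made of the vertices whose neighbourhoods
have not been fully explored. We know very little about its law. The new
step is to show that, as far as crossing probabilities are concerned, all of
it may be forgotten at a stopping time. The exploration can then be replaced
by a concatenation of independent pieces, whose scaling limits are L\'evy
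processes.

\begin{remark}
In the Euclidean plane, Smirnov's theorem~\cite{Sm} has been extended to
particular dependent models, by coupling~\cite{CNS} or by exact colour
switching~\cite{CL}, and a proof for Voronoi percolation is announced
in~\cite{OA}. The general results of~\cite{Ba,KT} assume positive
association and do not identify a limit. Closer to this paper, Mourichoux
and Riera~\cite{MR} obtain stable processes with drift from explorations of
the Brownian half-plane in which the peeling point is moved by i.i.d.\
choices. Here its moves depend on the whole mixed boundary.
\end{remark}

\subsection{Problem setting and background}

Let $T$ be the \uihpt\ without loops but with multiple edges~\cite{An05}.
It is locally finite and one-ended. Its boundary $\partial T$ is a simple
path, which we identify with $\ZZ$, and its law is invariant under
translations along $\ZZ$. Each vertex receives a \emph{mark} and a
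\emph{coin}, all independent and uniform on $(0,1)$.

Fix an integer $r\geq1$ and $\delta\in(0,\frac12)$. A \emph{rule} is a
measurable function $\pi$, with values in $[\delta,1-\delta]$, of a finite
marked planar map with a distinguished vertex. We write $\pi(v)$ for its
value on the marked ball of radius $r$ around $v$. The vertex $v$ is
\emph{white} if its coin is at most $\pi(v)$, and \emph{black} otherwise.
This applies to boundary vertices too. For example, $\pi(v)$ may be any
function of the degree of $v$ with values in $[\delta,1-\delta]$. Or it may
be $1-\delta$ if most neighbours of $v$ have marks below $p$, and $\delta$
otherwise. We write $\pi_k\to\pi$ if almost surely $\pi_k(v)\to\pi(v)$ for
all $v$. The probability $\PP$ averages over the map, the marks and the
coins.

For integers $a,b\geq1$, divide the boundary into
\[
I_1=(-\oo,-a-b),\quad I_2=[-a-b,-a),\quad I_3=[-a,0),\quad I_4=[0,\oo).
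\]
Let $\cW(a,b)$ be the event that a white path joins $I_3$ to $I_1$, and
$\cB(a,b)$ the event that a black path joins $I_2$ to $I_4$. These events
are disjoint. Non-integer lengths are rounded down. Angel's function is
\[
\Phi(a,b)=\frac1\pi\arccos\frac{b-a}{a+b}=1-\Phi(b,a).
\]

We use two facts about a L\'evy process started at $0$, at the time of its
first passage below $-a<0$.
\begin{itemize}
\item[(L1)] For the centred spectrally negative $\frac32$-stable process,
the overshoot exceeds $b$ with probability $\Phi(a,b)$;
see~\cite[Section~3.3]{An05} or~\cite[Section~2.4]{Ri}.
\item[(L2)] If the process has a non-zero Gaussian component, then it
creeps: the overshoot is zero with positive probability;
see~\cite[Section~7.5]{Ky}.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{main_thm}
Every rule is of exactly one of the following types. The statements about
clusters hold almost surely, and the limits hold as $\lambda\to\oo$ for all
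$a,b>0$.
\begin{enumerate}
\item Supercritical: there is an infinite white cluster and no infinite
black cluster, and $\PP(\cW(\lambda a,\lambda b))\to1$.
\item Subcritical: there is an infinite black cluster and no infinite white
cluster, and $\PP(\cB(\lambda a,\lambda b))\to1$.
\item Critical: there is no infinite cluster, and
\[
\PP(\cW(\lambda a,\lambda b))\to\Phi(a,b),\qquad
\PP(\cB(\lambda a,\lambda b))\to1-\Phi(a,b).
\]
\end{enumerate}
If $\pi_k\to\pi$, with $r$ and $\delta$ fixed, and $\pi$ is supercritical or
subcritical, then $\pi_k$ has the same type for all large $k$.
\end{theorem}

The type is determined by a normalized drift $\alpha(\lambda)$ of the
peeling process, defined in~\eqref{alpha}, which tends to $1$, $-1$ or $0$
in the three cases. The second result shows that the critical case is the
one which occurs at a threshold.

\begin{theorem}\label{pc_thm}
Let $(\pi_p)_{p\in[0,1]}$ be a continuous non-decreasing family of rules,
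with $r$ and $\delta$ fixed, such that $\sup\pi_0<\frac12<\inf\pi_1$. Let
$p_c$ be the infimum of those $p$ for which an infinite white cluster has
positive probability. Then $0<p_c<1$ and $\pi_{p_c}$ is critical. If
moreover $\inf(\pi_q-\pi_p)>0$ whenever $q>p$, then $\pi_p$ is subcritical
for every $p<p_c$.
\end{theorem}

\subsection{Outline}

Section~\ref{peeling_sec} defines the exploration and shows that crossings
are insensitive to what happens near the boundary. Section~\ref{mixed_sec}
applies this to the mixed boundary. The theorems are proved in
Section~\ref{pc_sec}. Constants $c,C>0$ may change from line to line. They
may depend on $r$, $\delta$ and other fixed parameters, but never on the
rule.

\section{Peeling process}\label{peeling_sec}

We recall some facts from~\cite{An05,AC}. To \emph{peel} a boundary edge is
to uncover the triangle on it. With probability $\frac23$ the third vertex
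is an inner vertex, called \emph{new}. For $k\geq1$, it is the boundary
vertex $k$ places to the left of the edge with probability $q_k$, and
likewise on the right, where
\[
\sum_k q_k=\tfrac16,\qquad \sum_k kq_k=\tfrac13,\qquad q_k\sim ck^{-5/2}.
\]
We then speak of a left or right \emph{jump} of size $k$. The triangle
encloses a $(k+1)$-gon, and the $k$ boundary vertices which it cuts off from
infinity are \emph{swallowed}. When the triangle and the polygon are
removed, what remains is a \uihpt\ independent of the removed part. This can
be iterated up to any stopping time, provided that each edge is chosen
without looking at the remaining map. The change in the length of the
boundary after $n$ steps is a centred random walk $S_n$.

An enclosed $p$-gon contains an independent Boltzmann triangulation, with
partition function $Z_p=\frac{(2p-4)!}{(p-2)!\,p!}(\frac94)^{p-1}$. A $2$-gon
collapses to a single edge with probability $1/Z_2=\frac89$. Peeling a
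Boltzmann triangulation leaves one or two independent Boltzmann
triangulations.

We \emph{label} the current boundary by $\ZZ$, in agreement with the
original labels far to the left. A vertex is \emph{touched} if it is
swallowed or lies on a peeled triangle. We also allow infinite sequences of
steps, provided that each half-line of labels $(-\oo,j]$ is eventually left
unchanged. The balls around the vertex labelled $0$ then stabilize, since
they are finite and eventually decreasing. So the limit is again a \uihpt,
independent of the steps.

Let $\xi_i$ be i.i.d.\ with $\PP(|\xi_1|>t)\leq Ct^{-3/2}$. Truncation at
$t$ and Kolmogorov's inequality give
\begin{equation}\label{max}
\PP\Big(\max_{j\leq n}\Big|\sum_{i\leq j}(\xi_i-\EE\xi_i)\Big|>t\Big)
\leq Cnt^{-3/2}.
\end{equation}
If also $\EE\xi_1\geq\frac13$, then summing over dyadic ranges of $j$ gives
\begin{equation}\label{ruin}
\PP\Big(\inf_{j}\sum_{i\leq j}\xi_i<-t\Big)\leq Ct^{-1/2}.
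\end{equation}

The next lemma adapts the degree estimate of Angel and Schramm~\cite{AS}.

\begin{lemma}\label{ball_lem}
For each $k$ there is $C_0$ such that, for large $\ell$, the ball of radius
$k$ around $0$ has more than $(\log\ell)^{C_0}$ vertices with probability at
most $\ell^{-3}$.
\end{lemma}

\begin{proof}
Peel without uncovering the enclosed polygons. After $n$ steps there are at
most $n+1$ unexplored regions, and a given vertex $u$ has at most one corner
in each. In such a region, peel the edge to the left of $u$. There are no
loops, so $u$ has a corner in just one of the resulting regions. This is a
collapsing $2$-gon with probability $Z_{p-1}/Z_p>\frac19$ in a $p$-gon with
$p\geq3$, and $q_1/Z_2=\frac19$ in the half-plane. Hence, with
$D=\lceil(\log\ell)^2\rceil$, all triangles at $u$ are found in at most
$(n+1)D$ further steps, except with probability $(n+1)(\frac89)^D$.

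Do this at $u_0=0$, then at the $j_1$th neighbour $u_1$ of $u_0$, and so on
up to $u_{k-1}$. Outside an event of probability $CD^C(\frac89)^D$, all
these vertices have degree at most $(D+1)^k$. A union bound over the
sequences with $j_i\leq(D+1)^k$ gives the lemma.
\end{proof}

From now on $\ell$ is a large integer, which bounds the boundary lengths
under consideration. We take $C_0$ from Lemma~\ref{ball_lem} with $k=6r+7$
and set
\[
M=\lceil(\log\ell)^{C_0}\rceil,\qquad N=\lceil\sqrt{\log\ell}\,\rceil,\qquad
\Delta=\lceil\ell^{9/10}\rceil,\qquad \rho=r+1.
\]
The letter $\eps$ denotes a quantity of the form $C\exp(-c\sqrt{\log\ell})$.

\subsection{Percolation and peeling}

As in~\cite{AC}, we look at a colour only when it is needed. Add two
adjacent \emph{ghost} vertices below the boundary: a white one $\circ$
joined to every $i\leq0$, and a black one $\bullet$ joined to every
$i\geq0$. They are ignored in distances, clusters and the rule.

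At any time the colours of finitely many vertices are \emph{revealed},
initially only those of the ghosts. Enter the triangle $(\circ,0,\bullet)$
through the edge $\circ\bullet$. Walk from triangle to triangle, crossing
edges between a revealed white and a revealed black vertex, until the third
vertex of the current triangle is unrevealed. This vertex is the
\emph{pivot}. We will only reveal pivots. Hence the pivot is joined to each
ghost by a path whose other vertices are revealed and have the colour of
that ghost.

Let $T_0=T$. Given the remaining map $T_n$, let $E_n$ consist of the removed
part together with $\partial T_n$. As long as the pivot is at distance
greater than $r$ from $T_n$, reveal it and pass to the next pivot. This uses
only $E_n$ and the marks and coins outside $T_n$. It stops, since finitely
many vertices lie outside $T_n$. Let $v_n$ be the pivot at which it stops.
Let $x_n$ be the leftmost vertex of $\partial T_n$ closest to $v_n$, and
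$\Gamma_n$ a geodesic in $E_n$ from $x_n$ to $v_n$. We obtain $T_{n+1}$ by
peeling the edge to the right of $x_n$.

Let $\cF_n$ record the exploration up to the choice of $x_n$, including the
marks outside $T_n$. All vertices within distance $r$ of $T_n$ are then
unrevealed. Given $\cF_n$, the marked map $T_n$ is a copy of the marked map
$T$, and the coins of the unrevealed vertices are i.i.d.\ uniform and
independent of it.

Let $L_n$ be the label of $x_n$, and $R_n=S_n-L_n$. These are the changes in
boundary length to the left and to the right of the peeling point, and
$L_0=R_0=0$. Let $X_n$ be half the number of new vertices minus the sum of
the left jumps in the first $n$ steps. Define $Y_n$ likewise with right
jumps. These are centred random walks in the domain of attraction of the
spectrally negative $\frac32$-stable law, and $X+Y=S$. Thus
\[
L_n=X_n+A_n,\qquad R_n=Y_n-A_n
\]
for a process $A$, which carries all the dependence on the rule.

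\subsection{Crossing probabilities for different boundary conditions}

A vertex of $T$ is \emph{shallow} if it is within distance $\rho$ of
$\partial T$, and \emph{deep} otherwise. The \emph{foot} of a shallow vertex
is the closest boundary vertex, with ties broken by the smallest mark. Its
\emph{stem} is a geodesic to the foot, chosen as a function of the marked
map. All vertices of a stem have the same foot, so stems with different feet
are disjoint.

A black \emph{bridge} is a path with at least one edge whose two ends are
shallow, of any colour, and whose other vertices are deep and black. We say
that it goes from the foot of one end to the foot of the other. An infinite
simple path with a shallow first vertex, all other vertices being deep and
black, is a black bridge to $\oo$. White bridges are defined in the same
way. If $T'$ is obtained from $T$ by peeling, the deep vertices of $T'$ have
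the same colours whether the rule is applied in $T'$ or in $T$. So the
bridges of $T'$ do not depend on the removed part.

Let $g(a,b)$ be the probability of a black bridge from $I_2$ to $I_4$, and
$h(a,b)$ that of a white bridge from $I_3$ to $I_1$. Define $g^\oo$ and
$h^\oo$ by also allowing bridges to $\oo$. These probabilities are zero if
the starting interval is empty. By translation invariance, $g$ and $g^\oo$
decrease in $a$ and increase in $b$. The opposite holds for $h$ and $h^\oo$.

We use the standard duality for triangulations. In any colouring with
$I_1\cup I_3$ white, there is either a black path from $I_2$ to $I_4$ or a
white path from $I_3$ to $I_1\cup\{\oo\}$, and not both. The same holds with
$\oo$ added to $I_4$ instead. Given a colouring of $\ZZ$, its
\emph{thick extension} gives each shallow vertex the colour of its foot, and
each deep vertex its true colour. Taking $I_1\cup I_3$ white and
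$I_2\cup I_4$ black, we get
\begin{equation}\label{dual}
g+h^\oo=g^\oo+h=1,\qquad\text{so that}\qquad g+h\leq1.
\end{equation}

The main result of this section is that where there is one bridge there are
usually many.

\begin{proposition}\label{many_prop}
Let $1\leq a,b\leq\ell$. With probability at least
$g(a+\Delta,b-\Delta)-\eps$, there are $N$ black bridges from $I_2$ to $I_4$
whose feet in $I_2$ are distinct and whose feet in $I_4$ differ pairwise by
at least $M$. The same holds with $g^\oo$ if bridges to $\oo$ are allowed.
\end{proposition}

Reflecting the rule and exchanging the colours gives a mirror statement for
white bridges, with $h(a-\Delta,b+\Delta)$ or $h^\oo(a-\Delta,b+\Delta)$.

The idea is as follows. If all black bridges landed in a few places, then
pushing the black part of the boundary outwards would give white a chance to
pass beneath them. But the enlarged map is again a \uihpt, with almost the
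same boundary lengths, so white can gain almost nothing. We need two peeling
procedures, neither of which looks at marks or coins. The first is peeling
by layers~\cite{An03}.

\begin{lemma}\label{layer_lem}
Fix $k$, and let $J\subset\ZZ$ be an interval with at most $\ell$ vertices
or a half-line $[j,\oo)$. There is a peeling procedure which leaves a
\uihpt\ containing no vertex within distance $k$ of $J$. Outside an event of
probability $C\ell^{-1/8}$, it touches no vertex of $\ZZ$ more than
$\ell^{3/4}$ places away from $J$ and, if $J$ is finite, changes the
boundary length by at most $\ell^{3/4}$.
\end{lemma}

\begin{proof}
Repeatedly peel the edge to the left of the leftmost surviving vertex of
$J$, until all of $J$ is swallowed. The label of the left end of this edge
is a random walk with mean step $\frac23-\frac13$. It tends to infinity,
which takes care of infinite $J$, and~\eqref{ruin} bounds the reach to the
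left. Each step swallows a vertex of $J$ with probability $\frac16$. So if
$|J|\leq2\ell$, then at most $20\ell$ steps are needed, except with
exponentially small probability. By~\eqref{max}, the change in length and
the largest jump are then at most $c\ell^{3/4}$, for any fixed $c$, except
with probability $C\ell^{-1/8}$.

The touched vertices of the new boundary form an interval $J'$, and every
path from $J$ enters the remaining map through $J'$. Repeat the procedure
with $J'$, and so on, $k+1$ times in all. Each repetition increases the
distance from $J$ to the remaining map.
\end{proof}

The second procedure creates shortcuts behind the boundary.

\begin{lemma}\label{lobe_lem}
There is a randomized peeling procedure, leaving a \uihpt\ $T'$, with the
following properties.
\begin{enumerate}
\item It touches a vertex to the left of $-t$ with probability at most
$Ct^{-1/2}$.
\item Let $0\leq s_1<t_1<\dots<s_k<t_k$ with $t_i-s_i\leq M$. With
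probability at least $M^{-C(k+1)}$, no negative vertex is touched and, for
each $i$, the vertices of $\partial T'$ labelled $s_i$ and $t_i$ are
adjacent in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{attempt} of length $j\leq M$ at a boundary edge $e$ consists in
repeatedly peeling a middle edge of the boundary segment between the ends of
$e$. It succeeds when this segment has $j$ edges. It fails if, before that,
an end of $e$ is swallowed or $M^2$ steps have been made.

We claim that it succeeds with probability at least $M^{-C}$. Suppose that
the segment has a large number $i$ of edges. For a fixed $\beta<\frac1{10}$,
condition the next $\lceil C_1\beta^{1/2}i^{3/2}\rceil$ steps to contain no
jump larger than $\beta i$. This event has probability bounded below in $i$.
The conditioned steps of $S$ have mean at least $c(\beta i)^{-1/2}$ and
variance at most $C(\beta i)^{1/2}$. Choose $C_1$ so that their sum has mean
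at least $2i$. Its variance is at most $C\beta i^2$. So for small $\beta$,
with probability at least $\frac12$, all partial sums are within $i/10$ of
their means. Then the length reaches $2i$ and neither end is swallowed. For
bounded $i$, a run of $i$ new vertices does the same. Thus each doubling has
probability at least $c$ and takes at most $Ci^{3/2}$ steps. Upward steps
have size one, so the value $j$ is not skipped. This proves the claim.

Now start a cursor at $0$. In each round, with probability $1-M^{-4}$, move
it one place to the right. Otherwise choose $j$ uniformly in $\{1,\dots,M\}$
and make an attempt of length $j$ at the edge $e$ to the right of the
cursor. After a success, move the cursor to the right end of $e$. After a
failure, move it to the leftmost vertex touched by the attempt. A round does
not alter the boundary up to the lower of the two positions of the cursor.
The label of the cursor is a random walk. Its steps are at most $M$, have
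mean at least $\frac12$, and have tails at most $Ct^{-3/2}$ uniformly in
$M$. So it tends to infinity, and~\eqref{ruin} gives~(1).

Starting with a bounded number of unit steps and using~\eqref{ruin}, we see
that with probability at least $\frac13$ the cursor never goes below its
starting point. It then visits $[s-M,s]$, for any given higher level $s$,
and from there it can reach $s$ by unit steps. Hence it hits $s$ before
going below its starting point with probability at least $\frac14$. For~(2),
require that it hits $s_1$ in this way, makes a successful attempt of length
$t_1-s_1$, hits $s_2$ in this way, and so on, and finally never goes below
$t_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many_prop}]
We treat $g$. For $g^\oo$, move the point $\oo$ from the white target to the
black target throughout. We may assume that $b>\Delta$. Let $G(a,b)$ be the
probability to be estimated. It has the same monotonicity as $g$. Let
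$\cH(a,b)$ be the event that a white bridge goes from $I_3$ to
$I_1\cup\{\oo\}$, so that $\PP(\cH)=1-g$.

Divide $\ZZ$ into \emph{cells}: the negative singletons and the intervals
$[jM,(j+1)M)$ for $j\geq0$. A \emph{chain} is a sequence of at most $4N+1$
white bridges, each after the first starting in the cell where the previous
one ends, with these cells distinct. Let $\cK(a,b)\supset\cH(a,b)$ be the
event that a chain goes from $I_3$ to $I_1\cup\{\oo\}$. We first show that
\begin{equation}\label{chain}
G(a,b)\geq1-\PP(\cK(a,b)).
\end{equation}
Choose black bridges from $I_2$ to $I_4$ one at a time. After each choice,
forbid its foot in $I_2$, and the cell of its foot in $I_4$ together with
the adjacent cells in $I_4$. If fewer than $N$ bridges are found, there is a
union $Z$ of at most $4N$ cells with no black bridge from $I_2\setminus Z$
to $I_4\setminus Z$. Colour $I_1\cup I_3\cup Z$ white and the rest of $\ZZ$
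black. By duality, the thick extension has a simple white path from $I_3$ to
$I_1\cup\{\oo\}$. A white bridge starts at its last shallow vertex with foot
in $I_3$. If this bridge ends in a cell of $Z$, take the next bridge from
the last shallow vertex with foot in that cell, and continue. The result is
a chain, which proves~\eqref{chain}.

Next let $D=\lceil\ell^{4/5}\rceil$. For $2D<b\leq\ell$ and any $a\geq1$, we
claim that
\begin{multline}\label{gain}
\PP(\cH(a+D,b-2D))-\PP(\cH(a,b))\\
\geq M^{-CN}\,\PP\big(\cK(a,b)\setminus\cH(a,b)\big)-C\ell^{-1/8}.
\end{multline}
Let $I_1,\dots,I_4$ be the intervals of $\partial T$ with parameters
$(a+D,b-2D)$. Apply Lemma~\ref{layer_lem} with $k=\rho$ to $I_2$, and then
to $I_4$. (In the unlikely event that the first procedure touches $I_4$, use
any half-line for the second.) Then apply Lemma~\ref{lobe_lem}, starting at
the leftmost vertex touched by the second procedure. Call the remaining map
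$T'$, and root it at the lowest position of the cursor. With its marks and
coins, $T'$ is a copy of $T$ which is independent of the three procedures.
Let $I'_1,\dots,I'_4$ be the intervals of $\partial T'$ with parameters
$(a,b)$. Since $D\gg\ell^{3/4}$, outside an event of probability
$C\ell^{-1/8}$ we have, as sets of vertices,
\begin{equation}\label{good}
I'_1\subset I_1,\qquad I'_3\subset I_3,\qquad
\operatorname{dist}(T',I_2\cup I_4)>\rho.
\end{equation}

Assume~\eqref{good}, and consider the thick extension in $T$ with exactly
$I_1\cup I_3$ white. A vertex of $T'$ is white in this colouring if it is
truly white, and also if it is shallow in $T$. Suppose that $\cH(a,b)$
occurs in $T'$. The two stems of the bridge end on $\partial T$, so their
vertices are shallow in $T$. The bridge with its stems is therefore white in
the thick extension, and $\cH(a+D,b-2D)$ occurs in $T$. The same holds for a
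bridge to $\oo$ with its one stem.

Suppose instead that $\cK(a,b)\setminus\cH(a,b)$ occurs in $T'$. Choose a
chain as a function of the marked map $T'$ and the coins of its deep
vertices. Where one bridge ends and the next starts, the two feet either
coincide or form a pair $s_i<t_i$ in a non-negative cell, and these cells
are distinct. By independence and Lemma~\ref{lobe_lem}(2), all these pairs
are adjacent in $T$ with conditional probability at least $M^{-CN}$. The
coins on the stems of the chain have not been used. Given everything else,
these stems are white with probability at least
$\delta^{(8N+2)(\rho+1)}\geq M^{-CN}$. If both things happen
and~\eqref{good} holds, there is a white path from $I_3$ to
$I_1\cup\{\oo\}$ whose vertices lie in $T'$. So again $\cH(a+D,b-2D)$ occurs
in $T$. This proves~\eqref{gain}.

Finally put $(a_j,b_j)=(a+jD,b-2jD)$. The numbers $\PP(\cH(a_j,b_j))$ lie in
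$[0,1]$, so for some $j\leq\ell^{1/20}$ the increment from $j$ to $j+1$ is
at most $\ell^{-1/20}$. As $M^{CN}=\ell^{o(1)}$, \eqref{gain} gives
$\PP(\cK(a_j,b_j))\leq\PP(\cH(a_j,b_j))+\eps$. By~\eqref{chain} and
monotonicity,
\[
G(a,b)\geq G(a_j,b_j)\geq g(a_j,b_j)-\eps\geq g(a+\Delta,b-\Delta)-\eps.
\qedhere
\]
\end{proof}

Bridges are determined by the marked map and the deep coins. Given $N$
bridges with distinct feet, the stems of at least one of them have the
colour of the bridge, except with probability
$(1-\delta^{2\rho+2})^N\leq\eps$. Hence for $a,b\leq\ell$,
\begin{equation}\label{true}
\PP(\cB(a,b))\geq g(a+\Delta,b-\Delta)-\eps,\qquad
\PP(\cW(a,b))\geq h(a-\Delta,b+\Delta)-\eps.
\end{equation}

We also need a converse. For $J=[-a-b,-a)$ write $g(J)=g(a,b)$, which is
increasing in $J$. Let $J^{(k)}$ be $J$ with $k\Delta$ vertices removed from
each end. Let $\cN(J)$ be the event that there is a path from $J$ to
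$[0,\oo)$ whose white vertices all lie within distance $\rho$ of $J$.

\begin{lemma}\label{near_lem}
For every interval $J\subset[-\ell,-2]$ we have
$\PP(\cN(J^{(2)}))\leq g(J)+\eps$.
\end{lemma}

\begin{proof}
Assume that $J^{(2)}$ is not empty, and take $I_2=J^{(1)}$. By the mirror
form of Proposition~\ref{many_prop}, with probability at least
$h^\oo(a,b-\Delta)-\eps\geq1-g(J)-\eps$ there is a white bridge with white
stems from $I_3$ to $I_1\cup\{\oo\}$. A path as in $\cN(J^{(2)})$ must meet
it, at a vertex within distance $\rho$ of $J^{(2)}$. That vertex is shallow,
so it lies on a stem. Thus $J^{(2)}$ is within distance $2\rho$ of
$I_1\cup I_3$. By Lemma~\ref{layer_lem}, this has probability at most
$C\ell^{-1/8}$.
\end{proof}

\section{Evolution of the mixed boundary}\label{mixed_sec}

We return to the exploration. To each $z\in\partial T_n$ we attach a
\emph{link}, which is a path of unrevealed vertices in $E_n$ with at most
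$\rho$ edges. If $z\in\partial T$, the link is $\{z\}$. We call it white if
$z<0$ and black if $z\geq0$. Otherwise $z$ was found as a new vertex when
peeling at some $x_j$. Consider the path formed by $z$ and $\Gamma_j$. Its
vertices other than $v_j$ are within distance $r$ of $z$, so they are
unrevealed. If $v_j$ has been revealed, the link is this path without $v_j$,
and we assign to it the colour of $v_j$. If not, then $v_j=v_n$, and the link
is the whole path and has no colour yet.

The links make up our mixed boundary. The colour of a link never changes
once assigned. If all vertices of a black link turn out to be black, then
$z$ is joined to $[0,\oo)\subset\partial T$ by a black path.

Call the time $n$ \emph{regular} if
\begin{itemize}
\item[(a)] vertices of $\partial T_n$ whose labels differ by at least $M$
have disjoint links;
\item[(b)] those with labels at least $L_n+M$ have black links, and those
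with labels at most $L_n-M$ have white links.
\end{itemize}
Let $y^*_n$ be the leftmost vertex of $\partial T$ touched in the first $n$
steps, with $y_0^*=0$. For $n\geq1$ it lies on a peeled triangle. The
half-line $(-\oo,y^*_n]$ is still part of $\partial T_n$.

\begin{lemma}\label{regular_lem}
With probability at least $1-\eps$, all times up to $\ell^2$ are regular. If
all times up to $n\geq1$ are regular, then
\[
|A_n-A_{n-1}|\leq3M\qquad\text{and}\qquad
\big|y^*_n-\min_{j\leq n}L_j\big|\leq3M.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{ball_lem} we may assume that, for all $j\leq\ell^2$, the ball
of radius $6r+7$ around $x_j$ in $T_j$ has at most $M$ vertices. Let
$n\leq\ell^2$, let $z\in\partial T_n$ lie on one of the first $n+1$ peeled
triangles, and let $B$ be the ball of radius $3\rho$ around $z$ in $T$. If
the triangle peeled at $x_j$ is the first to meet $B$, then $B$ is contained
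in $T_j$ and lies within distance $6r+7$ of $x_j$ there. So $|B|\leq M$.

In the planar map formed by $E_n$ and the ghosts, the vertex $\circ$, the
vertices of $\partial T_n$ from left to right, and the vertex $\bullet$ lie
in this order on one face. Two paths whose ends interlace on this face must
meet. Suppose that $z$ as above is joined to $z'\in\partial T_n$ by a path
$\Gamma$ of unrevealed vertices in $E_n$ with at most $2\rho$ edges. The link
of any $z''$ between $z$ and $z'$ extends through revealed vertices to a
ghost, so it meets $\Gamma$. Hence $z''\in B$. It follows that the labels of
$z$ and $z'$ differ by less than $M$.

This gives (a), since two vertices with intersecting links cannot both lie
on $\partial T$. For (b), let $z'$ lie to the right of $x_n$. If its link has
no colour, then it contains $v_n$. If its link is white, extend it to
$\circ$ through revealed white vertices, and extend $\Gamma_n$ to $\bullet$
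through revealed black vertices. The two paths meet, necessarily at an
unrevealed vertex. In both cases the link meets $\Gamma_n$, and taking
$z=x_n$ shows that $z'$ has label less than $L_n+M$. The left side is
similar.

For the second statement, let $y_n$ be the label of the leftmost vertex of
the $n$th peeled triangle, so that $y^*_n=\min_{1\leq j\leq n}y_j$. Suppose
that $L_n>y_n+2M$. The vertex of $\partial T_n$ labelled $y_n+M+1$ was at
least $M$ places to the right of $x_{n-1}$, and is at least $M$ places to
the left of $x_n$. By (b) its link has changed colour, which is impossible.
If $L_n<y_n-2M$, argue in the same way with the label $y_n-M$. Thus
$|L_n-y_n|\leq2M$. Both bounds follow, since $A_n-A_{n-1}$ differs from
$L_n-y_n$ by at most $\frac12$.
\end{proof}

The same planar argument gives a fact which we use in
Section~\ref{threshold_sec}.

\begin{lemma}\label{interval_lem}
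For $n\geq1$, the touched vertices of $\partial T_n$ form an interval
containing $x_n$.
\end{lemma}

\begin{proof}
A vertex of $(-\oo,0]\subset\partial T$ is adjacent to $\circ$. If it lay on
$\partial T_n$ strictly to the right of $x_n$, it would have to lie on
$\Gamma_n$. But $\Gamma_n$ meets $\partial T_n$ only in $x_n$. Likewise no
vertex of $[0,\oo)$ lies strictly to the left of $x_n$. So $x_n$ lies between
the two extreme touched vertices, and the claim follows by induction.
\end{proof}

From now on we truncate the increments of $A$ at $\pm3M$, and redefine
$L=X+A$ and $R=Y-A$ accordingly. This changes nothing as long as all times
are regular.

Let $\tau$ be a stopping time with $1\leq\tau\leq\ell^2$. Concatenate
independent copies of the path $(X_n,Y_n,A_n)_{n\leq\tau}$, which we call
\emph{blocks}, to obtain $(\bar X,\bar Y,\bar A)$. Put
$\bar L=\bar X+\bar A$ and $\bar R=\bar Y-\bar A$. This amounts to erasing
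the mixed boundary at the end of each block. Note that $(\bar X,\bar Y)$ has
the law of $(X,Y)$.

\begin{proposition}\label{reset_prop}
Let $a,b,m\geq1$ and $a+b\leq\ell/4$. Then $g(a,b)+m\eps$ is at least the
probability that, during the first $m$ blocks, $\bar L\leq\ell/4$ and the
running minimum of $\bar L$ visits $[-a-b,-a)^{(6m)}$. The same holds for
$h(a,b)$, with $\bar R$ and $[-a-b,-b)^{(6m)}$.
\end{proposition}

\begin{proof}
Let $J\subset[-\ell/2,-2]$ be an interval with $J^{(6)}$ not empty. Let $U$
be the event that the running minimum of $L$ visits $J^{(3)}$ by time
$\tau$. Let $V$ be the event that $\min_{n\leq\tau}L_n>\max J^{(3)}$ and
$J^{(6)}-L_\tau\subset[-\ell/2,-2]$. These events are disjoint. We claim that
\begin{equation}\label{step}
g(J)\geq\PP(U)+\EE\big[g(J^{(6)}-L_\tau);V\big]-\eps.
\end{equation}
By Lemma~\ref{near_lem} it suffices to bound $\PP(\cN(J^{(2)}))$ from below.
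We work on the event that all times up to $\tau$ are regular, which belongs
to $\cF_\tau$.

On $U$, Lemma~\ref{regular_lem} gives $y^*_n\in J^{(2)}$ for some
$n\leq\tau$. This vertex lies on a peeled triangle, so it is within distance
$\rho$ of a pivot. The pivot lies in $[0,\oo)$ or is adjacent to a black path
to $[0,\oo)$. Hence $\cN(J^{(2)})$ occurs.

On $V$, the interval $J^{(4)}$ is still part of $\partial T_\tau$. Given
$\cF_\tau$, apply Proposition~\ref{many_prop} in $T_\tau$ to this interval
and the half-line of labels $[L_\tau+M,\oo)$. Since $M\leq\Delta$, we find
$N$ black bridges with conditional probability at least
$g(J^{(6)}-L_\tau)-\eps$. To each bridge associate its two stems and the link
of its right foot, which is a black link by (b). The stems meet $E_\tau$ only
at their feet, so by (a) these $N$ sets are disjoint. Each has at most
$3\rho+3$ vertices, all unrevealed and none deep in $T_\tau$. Thus, except
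with probability $(1-\delta^{3\rho+3})^N\leq\eps$, one of them is entirely
black. Then a black path joins $J^{(4)}$ to $[0,\oo)$. This
proves~\eqref{step}.

We now show by induction on $m$, for all $J\subset[-\ell/2,-2]$, that
$g(J)+m\eps$ is at least the probability that during the first $m$ blocks
$\bar L\leq\ell/2+\min J$ and the running minimum visits $J^{(6m)}$. For
$m=0$ this event is empty. Suppose that it occurs and $m\geq1$. The running
minimum cannot jump over $J^{(3)}$, so the first block satisfies $U$ or $V$.
In the second case the remaining $m-1$ blocks satisfy the same event for the
interval $J^{(6)}-L_\tau$. So~\eqref{step} gives the induction step.

Finally, $h(a,b)$ is the probability of a white bridge from $(b,a+b]$ to
$(-\oo,0]$. If the boundary is labelled from the right, then $x_n$ has label
$-R_n$. At regular times the rightmost vertex of the $n$th triangle is within
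$2M+2$ places of $x_n$. The argument above therefore applies to the same
exploration, with sides and colours exchanged.
\end{proof}

\section{The critical probability}\label{pc_sec}

For large real $\lambda$, take $\ell=\lceil\lambda^{1.01}\rceil$,
$\eta=1/\log\lambda$ and
\[
\tau=\min\{n:\ n\geq\eta\lambda^{3/2}\text{ or }|A_n|\geq\eta\lambda\}.
\]
Then $\tau\leq2\eta\lambda^{3/2}$, and $|A_n|\leq2\eta\lambda$ for
$n\leq\tau$. Define
\begin{equation}\label{alpha}
t=\frac{\EE\tau}{\lambda^{3/2}},\quad s=\frac{\EE A_\tau^2}{\lambda^2},\quad
\mu=\frac{\EE A_\tau}{\lambda},\quad \zeta=t+s+|\mu|,\quad
\alpha(\lambda)=\frac\mu\zeta.
\end{equation}
We have $\eta^2\leq\zeta\leq5\eta$. We will use Proposition~\ref{reset_prop}
with $m$ at most a power of $\log\lambda$. Then $m\Delta=o(\lambda)$, and
$m\eps$ is smaller than any power of $\eta$.

\subsection{Proof of Theorem~\ref{main_thm}}

For a process $\mathsf Z$ started at $0$, let $P_{\mathsf Z}(a,b)$ be the
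probability that its running infimum visits the open interval $(-a-b,-a)$.

\begin{lemma}\label{levy_lem}
Take any sequence of rules and any sequence of scales $\lambda\to\oo$. Along
a subsequence, $\alpha(\lambda)\to\alpha_*$ and, for all $a,b>0$,
\[
\liminf g(\lambda a,\lambda b)\geq P_{\mathsf L}(a,b),\qquad
\liminf h(\lambda a,\lambda b)\geq P_{\mathsf R}(b,a).
\]
Here $\mathsf L$ and $\mathsf R$ have the laws of
$\mathsf X_{\gamma u}+\sigma\mathsf B_u+\alpha_*u$ and
$\mathsf X_{\gamma u}+\sigma\mathsf B_u-\alpha_*u$, where $\mathsf X$ is the
stable limit of $X$, $\mathsf B$ is an independent Brownian motion, and
$\gamma,\sigma\geq0$ satisfy $\gamma+\sigma^2+|\alpha_*|=1$.
\end{lemma}

\begin{proof}
Choose the subsequence so that $(t,s,\mu)/\zeta\to(\gamma,\sigma^2,\alpha_*)$.
Give each block the duration $\zeta$, with its steps equally spaced. The
number of steps in the first $\lfloor u/\zeta\rfloor$ blocks, divided by
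$\lambda^{3/2}$, has mean tending to $\gamma u$ and variance at most
$2u\eta$. So in this time scale $\bar X/\lambda$ converges in the Skorokhod
topology to $\mathsf X_{\gamma u}$.

The increments of $\bar A/\lambda$ over blocks are i.i.d., with mean $\mu$ and
variance $s-\mu^2$, and $\mu^2/\zeta\leq2\eta$. Within a block the process
moves by at most $2\eta$. By the invariance principle for triangular arrays,
it converges to $\sigma\mathsf B_u+\alpha_*u$. This limit is continuous, so
the pair $(\bar X,\bar A)/\lambda$ is tight. Any limit point is a L\'evy
process, as the blocks are i.i.d. Its Gaussian and jump parts are
independent, so $\bar L/\lambda$ converges to $\mathsf L$. In the same way
$\bar R/\lambda$ converges to $\mathsf R$.

The paths whose running infimum visits a given open interval before time $u$
form an open set. Apply Proposition~\ref{reset_prop} with
$m=\lceil u/\zeta\rceil$, noting that $\ell/\lambda\to\oo$, and use the
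portmanteau theorem with a slightly smaller interval. Then let the interval
increase and $u\to\oo$.
\end{proof}

The next two lemmas show that a drift which is visible at one large scale
persists at all larger scales.

\begin{lemma}\label{drift_lem}
Fix $a,b,\beta>0$. If $\lambda$ is large, $\alpha(\lambda)\geq\beta$, and
$\Lambda=K\lambda$ with $(\log\lambda)^8\leq K\leq(\log\lambda)^{24}$, then
$h(\Lambda a,\Lambda b)\geq1-C(\log\lambda)^{-2}$.
\end{lemma}

\begin{proof}
We have $\mu\geq\beta\eta^2$ and $s\leq\mu/\beta$. Take
$m=\lceil K(b+a/2)/\mu\rceil\leq CK\eta^{-2}$ blocks. By Kolmogorov's
inequality, $\bar A$ is within $a\Lambda/10$ of $j\mu\lambda$ at the end of
the $j$th block, for all $j\leq m$, except with probability
$Cms/K^2\leq C/K$. The blocks contain at most $m\lambda^{3/2}$ steps. So
by~\eqref{max}, $|\bar Y|\leq a\Lambda/10$ throughout, except with
probability $CmK^{-3/2}\leq C\eta^2$. Outside these events, $\bar R$ stays
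below $a\Lambda$, and its minimum over the $m$ blocks is within $a\Lambda/4$
of $-(b+a/2)\Lambda$. Now apply Proposition~\ref{reset_prop}.
\end{proof}

\begin{lemma}\label{criterion_lem}
For each $\beta\in(0,\frac12]$ there is $\lambda_0=\lambda_0(r,\delta,\beta)$
with the following property. If $\alpha(\lambda)\geq\beta$ for some
$\lambda\geq\lambda_0$, then $\alpha(\Lambda)\to1$ as $\Lambda\to\oo$, and for
fixed $a,b>0$ and all large $\Lambda$,
\begin{equation}\label{rate}
h(\Lambda a,\Lambda b)\geq1-C(\log\Lambda)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Take any sequence of rules and scales $\lambda\to\oo$ with
$\alpha(\lambda)\geq\beta$, and any $\Lambda$ as in Lemma~\ref{drift_lem}. By
that lemma and~\eqref{dual}, $g(\Lambda a,\Lambda b)\to0$ for all $a,b$. So in
Lemma~\ref{levy_lem}, applied to the scales $\Lambda$, the function
$P_{\mathsf L}$ vanishes. Thus $\mathsf L$ never becomes negative, which
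forces $\gamma=\sigma=0$ and $\alpha_*=1$. Hence $\alpha(\Lambda)\to1$ along
the sequence.

Let $f(\lambda)=\lambda(\log\lambda)^8$. It follows that there is $\lambda_0$
such that, if $\lambda\geq\lambda_0$ and $\alpha(\lambda)\geq\beta$, then
$\alpha\geq\beta$ on $[f(\lambda),f(f(\lambda))]$. The images of this
interval under the iterates of $f$ cover $[f(\lambda),\oo)$, so
$\alpha\geq\beta$ there. Every large $\Lambda$ is therefore of the form
$f(\lambda')$ with $\alpha(\lambda')\geq\beta$. Both claims follow.
\end{proof}

Both lemmas have mirror forms, with $-\alpha$ and $g$ in place of $\alpha$ and
$h$. So for every rule, $\alpha(\lambda)$ tends to $1$, $-1$ or $0$. We show
that these are the three cases of the theorem.

\emph{Suppose that $\alpha(\lambda)\to0$.} Take a subsequence as in
Lemma~\ref{levy_lem}. Then $\alpha_*=0$, and~\eqref{dual} gives
\begin{equation}\label{sum}
P_{\mathsf L}(a,b)+P_{\mathsf R}(b,a)\leq1.
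\end{equation}
Assume that $\sigma>0$. If $\mathsf L$ passes below $-1$ with no overshoot,
then by right-continuity its infimum visits $(-1-b,-1)$ for every $b>0$. So
$\inf_bP_{\mathsf L}(1,b)>0$ by (L2). Also $\mathsf R$ enters the negative
half-line immediately, so $P_{\mathsf R}(b,1)\to1$ as $b\to0$. This
contradicts~\eqref{sum}.

Hence $\sigma=0$ and $\gamma=1$. By (L1), the two terms in~\eqref{sum} are
$1-\Phi(a,b)$ and $\Phi(a,b)$. They add up to one, and every sequence of
scales has such a subsequence. Therefore
\begin{equation}\label{gh}
h(\lambda a,\lambda b)\to\Phi(a,b),\qquad
g(\lambda a,\lambda b)\to1-\Phi(a,b).
\end{equation}
By~\eqref{true}, monotonicity and the continuity of $\Phi$, these limits are
asymptotic lower bounds for the probabilities of $\cW$ and $\cB$. The two
events are disjoint, so the limits in case (3) follow.

\emph{Suppose that $\alpha(\lambda)\to1$.} By~\eqref{rate} and~\eqref{true},
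$\PP(\cW(\lambda a,\lambda b))\geq1-C(\log\lambda)^{-2}$ for large $\lambda$.
By translation invariance and the Borel--Cantelli lemma, there is almost
surely a $k_0$ such that, for all $k\geq k_0$, a white path $\Pi_k$ joins
$[-2^k,-2^{k-1})$ to $(-\oo,-2^{k+1})$. Suppose that the cluster of
$\Pi_{k_0}$ is finite. Its leftmost boundary vertex then lies in
$[-2^{k+1},-2^k)$ for some $k>k_0$, and it contains a boundary vertex in
$[-2^{k-1},0)$. The ends of $\Pi_k$ interlace with these two vertices. So
$\Pi_k$ belongs to the cluster and reaches further left, a contradiction.
Thus there is an infinite white cluster. The case $\alpha(\lambda)\to-1$ is
symmetric.

Next suppose that an infinite black cluster has positive probability. Given
the marked map, the colours are independent with probabilities in
$[\delta,1-\delta]$. So any given boundary vertex lies in such a cluster with
some probability $\theta>0$. If a vertex of $I_2$ does, then $\cW$ fails.
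Hence $\PP(\cW(a,b))\leq1-\theta$ for all $a,b$. Since $\sup\Phi=1$, this is
impossible when $\alpha$ tends to $0$ or $1$. In the same way there is no
infinite white cluster when $\alpha$ tends to $0$ or $-1$.

Finally let $\pi_k\to\pi$, and use the same map, marks and coins for all the
rules. Almost surely, each vertex has the same colour under $\pi_k$ and $\pi$
for large $k$. For fixed $\lambda$, the bounded variables $\tau$ and $A_\tau$
depend on finitely many colours. So $\alpha(\lambda)$ for $\pi_k$ converges to
$\alpha(\lambda)$ for $\pi$. If $\pi$ is supercritical, choose
$\lambda\geq\lambda_0(r,\delta,\frac12)$ with $\alpha(\lambda)>\frac12$, and
apply Lemma~\ref{criterion_lem} to $\pi_k$. The subcritical case is
symmetric. \qed

\begin{remark}
The paths which give~\eqref{true} meet the boundary only at their ends. So
the limits of the crossing probabilities are the same if $I_1\cup I_3$ is
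declared white and $I_2\cup I_4$ black, as in~\cite{An05}.
\end{remark}

\subsection{Proof of Theorem~\ref{pc_thm}}\label{threshold_sec}

Bernoulli site percolation on $T$ has threshold $\frac12$~\cite{An05,AC}. By
comparison and Theorem~\ref{main_thm}, $\pi_1$ is supercritical and $\pi_0$ is
subcritical. The supercritical and the subcritical parameters form disjoint
intervals, both open in $[0,1]$. The first is $(p_c,1]$, and $p_c$ belongs to
neither. This proves the first statement.

For the second, suppose that $\pi_p$ and $\pi_q$ are both critical and
$\pi_q-\pi_p\geq2\kappa>0$. We work with the rule
$\pi=\frac12(\pi_p+\pi_q)$, which is critical by monotonicity. Let $\cW'$ be
the event that some path from $I_3$ to $I_1$ has at most $3\rho+4$ black
vertices. Define $\cB'$ similarly, with paths from $I_2$ to $I_4$ and white
vertices. We use the sprinkling argument of~\cite{ACCFR}. Given the marked map
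and the colours, the black vertices become white under $\pi_q$ independently,
each with probability at least $\kappa$. Hence
\[
\kappa^{3\rho+4}\,\PP_\pi(\cW'\setminus\cW)\leq\PP_{\pi_q}(\cW)-\PP_\pi(\cW).
\]
With parameters $(\lambda a,\lambda b)$, the right side tends to $0$. The same
argument applies to $\cB'$ and $\pi_p$. Therefore
\begin{equation}\label{one}
\PP(\cW')+\PP(\cB')\to1.
\end{equation}
We will contradict this, using that the new part of the boundary is close to
both colours.

Let $\lambda$ be a large integer and $n_0=\lceil\lambda^{3/2}\rceil$. By the
stable limit for $S$, there is an integer $Q\geq1$ such that the event
\[
F=\Big\{S_{n_0}\geq\lambda,\ \max_{n\leq n_0}|S_n|\leq Q\lambda\Big\}
\]
has probability bounded below. Use the intervals with parameters
$(4Q\lambda,\lambda)$. Stop the exploration at the first time $\nu$ at which
$\nu=n_0$ or $y^*_\nu\leq-2Q\lambda$. Every vertex of a triangle peeled so far
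is within distance $\rho$ of a pivot $v_j$ with $j<\nu$. This pivot is joined
to $I_4$ by a path whose other vertices are black. It is also joined to
$(-\oo,0]$ by a path whose other vertices are revealed and white. The end of
that path is swallowed by time $j$ or equal to $x_j$, so by
Lemma~\ref{interval_lem} it lies in $[y^*_j,0]\subset I_3\cup\{0\}$.

It follows that if $y^*_\nu\in I_1\cup I_2$, then $\cW'$ or $\cB'$ occurs.
Otherwise $\partial T_\nu$ consists of $I_1$, $I_2$, a number
$a'\leq4Q\lambda$ of untouched vertices of $I_3$, an interval of $n'$ touched
vertices, and the rest of $I_4$. A white bridge of $T_\nu$ from $I_1$ to one
of these $a'+n'$ vertices implies $\cW'$. A black bridge from $I_2$ to the
touched interval, or further right, implies $\cB'$. Hence
\begin{align*}
\PP(\cW'\mid\cF_\nu)+\PP(\cB'\mid\cF_\nu)
&\geq h(a'+n',\lambda)+g(a',\lambda)\\
&\geq1+\Phi(a'+n',\lambda)-\Phi(a',\lambda)-o(1),
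\end{align*}
where $g(0,\lambda)=1$. The error is uniform, by~\eqref{gh} and monotonicity,
since $\Phi(\cdot,1)$ increases continuously from $0$ to $1$.

So the left side is always at least $1-o(1)$. On $F$, all jumps are at most
$2Q\lambda$. Lemma~\ref{interval_lem} then gives $y^*_\nu\geq-4Q\lambda$ and
$n'\geq S_\nu-y^*_\nu\geq\lambda$. Thus on $F$ the left side is at least
$1+c-o(1)$. Taking expectations contradicts~\eqref{one}. So $p_c$ is the only
critical parameter, and all smaller ones are subcritical. \qed

\section{Outlook}

Our crossing probabilities are averaged over the map, as in~\cite{An05,Ri}. We
have found the scaling limit of the concatenated process $\bar L$, which is
enough for crossings. We have not proved that $(L,R)$ itself converges to a
pair of independent stable processes for a critical rule. That would be the
first step in extending the convergence to $\mathrm{SLE}_6$ of~\cite{GM} to
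these models.

Apart from Lemma~\ref{ball_lem} and planar duality, the proof uses little
about the map beyond its Markov property and the tail of the jumps. We
therefore expect it to adapt to quadrangulations and to bond percolation. The
bounds $\delta\leq\pi\leq1-\delta$ are used each time a stem or a link is
coloured, and we do not know how far they can be weakened.

\begin{thebibliography}{99}
\bibitem{ACCFR} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and
L. Russo, On a sharp transition from area law to perimeter law in a system of
random surfaces, \emph{Comm. Math. Phys.} 92 (1983).
\bibitem{An03} O. Angel, Growth and percolation on the uniform infinite planar
triangulation, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{An05} O. Angel, Scaling of percolation on infinite planar maps, I,
arXiv:math/0501006.
\bibitem{AC} O. Angel and N. Curien, Percolations on random maps I: half-plane
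models, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).
\bibitem{AS} O. Angel and O. Schramm, Uniform infinite planar triangulations,
\emph{Comm. Math. Phys.} 241 (2003).
\bibitem{Ba} R. Baldasso, No infinite clusters at criticality for
two-dimensional dependent percolation under abstract hypotheses,
arXiv:2607.13308.
\bibitem{BS} J. E. Bj\"ornberg and S. \"O. Stef\'ansson, On site percolation
in random quadrangulations of the half-plane, arXiv:1412.6327.
\bibitem{BC} T. Budd and N. Curien, Simple peeling of planar maps with
application to site percolation, arXiv:1909.10217.
\bibitem{CNS} F. Camia, C. M. Newman and V. Sidoravicius, A particular bit of
universality: scaling limits of some dependent percolation models,
\emph{Comm. Math. Phys.} 246 (2004).
\bibitem{CL} L. Chayes and H. K. Lei, Cardy's formula for certain models of
the bond-triangular type, arXiv:math-ph/0601023.
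\bibitem{GM} E. Gwynne and J. Miller, Convergence of percolation on uniform
quadrangulations with boundary to $\mathrm{SLE}_6$ on $\sqrt{8/3}$-Liouville
quantum gravity, arXiv:1701.05175.
\bibitem{HS} N. Holden and X. Sun, Convergence of uniform triangulations under
the Cardy embedding, arXiv:1905.13207.
\bibitem{KT} L. K\"ohler-Schindler and V. Tassion, Crossing probabilities for
planar percolation, \emph{Duke Math. J.} 172 (2023).
\bibitem{Ky} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with
Applications}, 2nd ed., Springer, 2014.
\bibitem{MN} L. M\'enard and P. Nolin, Percolation on uniform infinite planar
maps, \emph{Electron. J. Probab.} 19 (2014).
\bibitem{MR} M. Mourichoux and A. Riera, Scaling limits for peeling
explorations of the Brownian half-plane, arXiv:2610.28445.
\bibitem{OA} OpenAI, Cardy's formula for critical Poisson--Voronoi
percolation, preprint (2026), \url{github.com/openai/math}.
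\bibitem{Ri} L. Richier, Universal aspects of critical percolation on random
half-planar maps, \emph{Electron. J. Probab.} 20 (2015), arXiv:1412.7696.
\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal
invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris}
333 (2001).
\end{thebibliography}
\end{document}
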